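\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}

\title[Unstable entropy and average volume growth]{Unstable entropy and average volume growth with one-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zang conjectured that the unstable topological entropy of a partially hyperbolic diffeomorphism with one-dimensional center is the growth rate of the integral of its unstable Jacobian. We prove the conjecture in dimension three and disprove it in every higher dimension. The positive part comes from an entropy formula, valid in all dimensions, which shows that the conjecture can only fail when the topological entropy is carried by homology in one specific degree.
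\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.introduction}

The topological entropy $h(f)$ of a diffeomorphism $f:M\to M$ measures how fast the number of distinguishable orbits grows with time. For smooth maps it is closely tied to the stretching of submanifolds. Przytycki~\cite{Prz80} and Newhouse~\cite{New88} bounded entropy from above by volume growth, and Yomdin~\cite{Yom87} obtained the opposite bound in class $C^\infty$. Kozlovski~\cite{Koz98} showed that, for $C^\infty$ maps, $h(f)$ is the growth rate of the \emph{integral} over $M$ of the largest volume expansion of $Df^n$. Yang, Zang~\cite{YZ} proved the same formula for $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center.

For a partially hyperbolic diffeomorphism one may ask the same question about the strong-unstable foliation alone. The \emph{unstable topological entropy} $h^u(f)$ is the largest rate of volume growth of a strong-unstable disk (Hua, Saghin, Xia~\cite{HSX08}, Hu, Hua, Wu~\cite{HHW17}). Its averaged counterpart is the growth rate of
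$$
\int_M \big|\det (Df^n_x\mid E^u)\big|\,dx .
$$
Saghin~\cite{Sag14} proved that the two rates agree if some closed form is non-degenerate on the strong-unstable leaves, and pointed out that they may differ in general. Recently, Zang~\cite{Zan} proved that the averaged rate never exceeds $h^u(f)$, and that equality holds if some measure of maximal unstable entropy has no positive center exponent. His example of strict inequality has two-dimensional center, and he conjectured \cite[Section~1.4]{Zan} that \emph{equality always holds when the center is one-dimensional}.

Our purpose here is to decide this conjecture. The answer depends on the dimension, and it comes from comparing three quantities:
\begin{itemize}
\item the growth of the fastest strong-unstable disk;
\item the growth of strong-unstable disks on average;
\item the growth of homology classes of degree $\dim E^u+1$.
\end{itemize}

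Let us first describe how the conjecture fails. In the example of \cite{Zan}, one runs a geodesic flow for a time that depends on a point of a circle, and moves that point by a circle map. The flow is fastest over a repelling fixed point, which most orbits leave quickly. The mechanism uses two center directions: one along the flow, and one to escape.

We replace the time of the flow by a winding number, which takes up no dimension. Take a bundle of $2$-tori over a surface $\Sigma$, whose monodromies are powers of an Anosov automorphism $A$. On $\Sigma$ take a pseudo-Anosov map whose singularity has been turned into a sink, and on the fibers take a large power of $A$. Each time an orbit in the base winds around the surface, the fibers receive an extra power of $A$. The orbits that wind fastest lie in a repeller, and almost all orbits fall into the sink and stop winding. The center direction should be the expanding direction of the pseudo-Anosov map, but no line field exists on the whole of $\Sigma$. We solve this by a shear, which turns the center direction into the fibers as it approaches the sink.

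In such an example the entropy is visible in homology. We will see that this is unavoidable, and that the topology of $3$-manifolds leaves no room for a counterexample.

\section{Statement of main results}\label{s.statement}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. We call a $C^1$ diffeomorphism $f:M\to M$ \emph{partially hyperbolic with one-dimensional center} if there are a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles, with $\dim E^c=1$, and constants $C>0$ and $0<\omega<1$ such that
$$
\|Df^n_x\mid E^s\|\le C\omega^n\min\{1,\|Df^n_x\mid E^c\|\},\qquad
\max\{1,\|Df^n_x\mid E^c\|\}\le C\omega^n\, m(Df^n_x\mid E^u)
$$
for all $x\in M$ and $n\ge1$. Here $m(L)=\|L^{-1}\|^{-1}$. Write $E^{cs}=E^s\oplus E^c$, $E^{cu}=E^c\oplus E^u$ and $u=\dim E^u$. Let $J^u_n(x)$ and $J^{cu}_n(x)$ be the Jacobians of $Df^n_x$ along $E^u$ and $E^{cu}$. By \cite[Theorem~C]{HHW17},
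\begin{equation}\label{eq.hu}
h^u(f)=\sup_{x\in M}\limsup_n\frac1n\log\vol f^n(W^u_\delta(x)),
\end{equation}
where $W^u_\delta(x)$ is the strong-unstable disk of a small radius $\delta$ around $x$. Define
$$
I^+(f)=\limsup_n\frac1n\log\int_M J^u_n\,dx,\qquad
I^-(f)=\liminf_n\frac1n\log\int_M J^u_n\,dx .
$$
Zang's conjecture states that $I^+(f)=h^u(f)$. He also asks whether $I^-(f)=I^+(f)$.

\begin{main}[Counterexamples]\label{main.A}
For every $d\ge4$ there are a closed $d$-manifold $M$ and a $C^\infty$ partially hyperbolic diffeomorphism $f:M\to M$ with one-dimensional center such that
$$
I^+(f)<h^u(f).
$$
The manifold $M$ is a $\TT^{d-2}$-bundle over the surface of genus two.
\end{main}

We say that $f$ is \emph{oriented} if $E^s$, $E^c$ and $E^u$ are orientable and $Df$ preserves their orientations. This can always be arranged by passing to a finite cover and an iterate. Let $\rho_k(f)$ be the logarithm of the spectral radius of $f_*$ on $H_k(M;\RR)$, or $-\infty$ if this space is zero.

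\begin{main}[Entropy formula]\label{main.B}
Let $f$ be an oriented $C^1$ partially hyperbolic diffeomorphism with one-dimensional center. Then
$$
h(f)=\max\{I^-(f),\,\rho_{u+1}(f)\}.
$$
If $\rho_{u+1}(f)<h(f)$, or if $\rho_{u+1}(f)\le\rho_k(f)$ for some $k\le u$, then
\begin{equation}\label{eq.all_equal}
I^-(f)=I^+(f)=h^u(f)=h(f).
\end{equation}
\end{main}

The inequality $h(f)\ge\rho_k(f)$ is the entropy conjecture, which was proved in this setting by Saghin, Xia~\cite{SaX10}. Thus an oriented counterexample to Zang's conjecture must realize equality in the entropy conjecture, in degree $u+1$.

\begin{example}
Suppose that some iterate of $f$ is homotopic to the identity. Lifting the homotopy to a finite cover that orients the bundles, we find an oriented lift of an iterate with $\rho_{u+1}\le 0=\rho_0$. So \eqref{eq.all_equal} holds. This applies to all $C^1$ perturbations of time-one maps of Anosov flows. Previously the identity was known, in \cite[Corollary~C]{Zan}, for time-one maps of transitive flows and for the $C^2$ maps in a certain open set accumulating on them.
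\end{example}

\begin{main}[Dimension three]\label{main.C}
For every $C^1$ partially hyperbolic diffeomorphism $f$ of a closed $3$-manifold,
$$
h^u(f)=\lim_n\frac1n\log\int_M J^u_n\,dx .
$$
If $M$ is not finitely covered by $\TT^3$, this number is also equal to $h(f)$.
\end{main}

No transitivity, accessibility or dynamical coherence is assumed. The three-dimensional cases in \cite[Corollary~C]{Zan} are all contained in Theorem~\ref{main.C}.

Our counterexamples have a proper attractor, so they leave open the following:

\begin{question}
Does $I^+(f)=h^u(f)$ hold for every \emph{transitive} partially hyperbolic diffeomorphism with one-dimensional center?
\end{question}

Section~\ref{s.preliminaries} collects some general facts, and Section~\ref{s.proofA} contains the construction for Theorem~\ref{main.A}. In Section~\ref{s.proofB} we derive Theorem~\ref{main.B} from a volume estimate (Lemma~\ref{l.volume}), which is proved in Section~\ref{s.volume}. Theorem~\ref{main.C} is proved in Section~\ref{s.proofC}.

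\section{Preliminaries}\label{s.preliminaries}

The letter $C$ denotes constants that depend neither on the point nor on the time $n$, and $\asymp$ means equality up to such a factor. We write $S_n$ for Birkhoff sums, and $\lambda^c(\mu)$ for the center Lyapunov exponent of an ergodic measure $\mu$.

\subsection{Growth rates}

Let $f$ be partially hyperbolic with one-dimensional center. We have
\begin{equation}\label{eq.chain}
I^-(f)\le I^+(f)\le h^u(f)\le h(f).
\end{equation}
The second inequality is \cite[Theorem~A]{Zan}, and the third is in \cite{HHW17}. By \cite[Theorem~A]{YZ},
\begin{equation}\label{eq.YZ}
h(f)=\lim_n\frac1n\log\int_M\max_k\|\wedge^k Df^n_x\|\,dx .
\end{equation}
In particular, the growth rate of $\int J^{cu}_n\,dx$ is at most $h(f)$.

The integral $\int J^u_n\,dx$ changes by a bounded factor when $n$ increases by one. So $I^\pm(f)$ may be computed along any infinite set of times with bounded gaps. The four numbers in \eqref{eq.chain} do not change when $f$ is lifted to a finite cover, and they are multiplied by $k$ when $f$ is replaced with $f^k$. Moreover, some iterate of $f$ lifts to any given finite cover.

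\subsection{Exterior powers and homology}

\begin{lemma}\label{l.exterior}
Let $v_1,\dots,v_k$ be unit vectors, each of them in $E^s_x$ or in $E^{cu}_x$.
\begin{enumerate}
\item If $k\le u$ then $\|\wedge^kDf^n_x\|\le CJ^u_n(x)$.
\item If $k\ge u+1$ and some $v_i$ is in $E^s_x$ then $\|Df^nv_1\wedge\dots\wedge Df^nv_k\|\le C\omega^nJ^{cu}_n(x)$.
\item $\rho_k(f)\le I^-(f)$ for $k\le u$, $\rho_{u+1}(f)\le h(f)$, and $\rho_k(f)\le h(f)+\log\omega$ for $k\ge u+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to bounded factors, the $u$ largest singular values of $Df^n_x$ are those of $Df^n_x\mid E^u$, and these are bounded away from zero. This gives (1).

For (2), let $l\ge1$ be the number of $v_i$ in $E^s_x$ and $j=u+1-(k-l)$. Then $j\le l$, and the wedge product vanishes if $j<0$. Otherwise its norm is at most
$$
\|Df^n_x\mid E^s\|^l\; m(Df^n_x\mid E^{cu})^{-j}\,J^{cu}_n(x)\le C\omega^{ln}J^{cu}_n(x).
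$$

Pairing pull-backs of closed $k$-forms with closed $(d-k)$-forms, we see that the norm of $f^n_*$ on $H_k(M;\RR)$ is at most $C\int\|\wedge^kDf^n_x\|\,dx$. For $k\ge u+2$, part (2) gives $\|\wedge^kDf^n_x\|\le C\omega^nJ^{cu}_n(x)$. So (3) follows from (1) and \eqref{eq.YZ}.
\end{proof}

\subsection{A criterion for partial hyperbolicity}

\begin{lemma}\label{l.criterion}
Let $TM=E^{cs}\oplus E^u$ be a continuous invariant splitting for a diffeomorphism $f$, and $E^c\subsetneq E^{cs}$ be a continuous invariant line bundle. Suppose that, for every ergodic measure $\mu$, the Lyapunov exponents on $E^{cs}/E^c$ are less than $\min\{0,\lambda^c(\mu)\}$ and those on $E^u$ are greater than $\max\{0,\lambda^c(\mu)\}$. Then $f$ is partially hyperbolic, with center $E^c$ and strong-unstable bundle $E^u$.
\end{lemma}

\begin{proof}
If a subadditive sequence of continuous functions has negative growth rate for every ergodic measure, then it tends to $-\infty$ uniformly at a linear rate (Schreiber~\cite{Sch98}). So the inequalities in the definition of partial hyperbolicity hold, with $E^{cs}/E^c$ in the place of $E^s$.

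Choose a continuous complement $G$ of $E^c$ in $E^{cs}$. Let $B:G\to G$ and $S:G\to E^c$ be the components of $Df\mid G$. The series
$$
-\sum_{n\ge0}(Df^{n+1}\mid E^c)^{-1}\,S\,B^n
$$
converges uniformly. Its graph is an invariant complement $E^s$ of $E^c$ in $E^{cs}$.
\end{proof}

\section{Proof of Theorem~\ref{main.A}}\label{s.proofA}

The construction combines three known devices: Thurston's products of Dehn twists~\cite{Thu88}, Smale's derived-from-Anosov deformation~\cite{Sma67}, and a shear that exchanges the roles of two invariant directions. The last one is due to Rodriguez Hertz, Rodriguez Hertz, Ures~\cite{RRU16}, and was developed in higher dimensions by Hammerlindl~\cite{Ham}.

\subsection{A pseudo-Anosov map with a winding fixed point}

Glue four unit squares in the cyclic order $Q_1,Q_2,Q_3,Q_4$ from left to right, and in the cyclic order $Q_1,Q_2,Q_4,Q_3$ from bottom to top. The result is a translation surface $\Sigma$ of genus two. It has two vertices: a regular point, and a cone point $p$ of angle $6\pi$.

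The squares form one horizontal cylinder and one vertical cylinder, with core curves $c_1$ and $c_2$. Let $\tau_1(X,Y)=(X+4Y,Y)$ and $\tau_2(X,Y)=(X,Y+4X)$ be the affine Dehn twists in these cylinders. Each of them fixes the boundary of its cylinder pointwise. The map $\varphi=\tau_1\circ\tau_2$ has derivative $\left(\begin{smallmatrix}17&4\\4&1\end{smallmatrix}\right)$, so it is pseudo-Anosov with stretch factor $\lambda=9+4\sqrt5$.

Since $H^1(\Sigma;\ZZ)$ has rank four, there is a non-zero class $\chi$ that vanishes on $c_1$ and $c_2$. Let $\tilde\Sigma$ be the associated $\ZZ$-cover and $T$ be the generating deck transformation. Both cylinders lift to disjoint unions of cylinders of the same size. Twisting in these, we get a lift $\tilde\varphi$ that commutes with $T$ and fixes every lift of $p$.

\begin{lemma}\label{l.winding}
Up to replacing $\chi$ with $-\chi$, there is a fixed point $b_0\ne p$ of $\varphi$ whose lifts satisfy $\tilde\varphi(\tilde b_0)=T^{k}\tilde b_0$ with $k\ge1$.
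\end{lemma}

\begin{proof}
For each square $Q$, let $\gamma_Q$ be the loop that starts at the center of $Q$, goes up by one unit, and then goes right until it returns, after $i\in\{1,2,3\}$ units. These loops and $c_1$ generate the homology of the graph $c_1\cup c_2$. They also generate $H_1(\Sigma;\ZZ)$, because the complement of the graph consists of disks. So $\chi(\gamma_Q)\neq0$ for some $Q$.

Let $b_0$ be the point $(1/4,i/4)$ of $Q$. The twist $\tau_2$ moves it up by $1$, and then $\tau_1$ moves it right by $i$. Hence it is fixed by $\varphi$, and $k=\chi(\gamma_Q)$.
\end{proof}

From now on we use orthonormal flat coordinates $(x,y)$ in which $D\varphi$ is diagonal, with entries $\lambda$ and $\lambda^{-1}$. Curves tangent to $\partial_x$ are called \emph{$x$-lines}. Every complete $x$-line is dense, being an unstable leaf of $\varphi$. Near $p$ we center $(x,y)$ at $p$, and we also use polar coordinates $r\ge0$ and $\theta\in\RR/6\pi\ZZ$.

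\subsection{The base map}

Fix $0<r_0<r_1<r_2$ so small that $\{r\le\lambda r_2\}$ is an embedded disk that does not contain $b_0$. Let $a(r)$ be a smooth non-decreasing function with
$$
a=\lambda^{-1}\text{ on }[0,r_0],\qquad a(r_1)=1,\qquad a'(r_1)>0,\qquad a=\lambda\text{ near }[r_2,\infty).
$$
Let $\eta$ be the identity outside $\{r<r_2\}$, and be given by $(x,y)\mapsto(a(r)x/\lambda,y)$ on each of the twelve quadrants of this disk. Define $\psi=\varphi\circ\eta$. It is a homeomorphism of $\Sigma$, and a diffeomorphism away from $p$. On $\{r<r_2\}$ it reads
$$
\psi(x,y)=(a(r)x,\;y/\lambda).
$$
Thus $D\psi\,\partial_x=\psi'\partial_x$, where $\psi'=a+a'x^2/r>0$ on this disk and $\psi'=\lambda$ elsewhere. On the disk $U=\{r<r_0\}$, the map $\psi$ divides $r$ by $\lambda$ and adds a constant multiple of $2\pi$ to $\theta$.

The basin of attraction of $p$ contains $\{r<r_1\}$, and so it contains the points with $r=r_1$ and $x=0$. At all other points with $r\ge r_1$ we have $\psi'>1$. Therefore, denoting by $\Lambda$ the complement of the basin,
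\begin{equation}\label{eq.expanding}
\psi'>1\quad\text{on }\Lambda .
\end{equation}
The compact sets $K_n=\Sigma\setminus\psi^{-n}(U)$ decrease to $\Lambda$, and $K_{n+1}$ is contained in the interior of $K_n$. The next lemma is a standard escape estimate. We include the proof for completeness.

\begin{lemma}\label{l.escape}
There is $\delta>0$ such that the flat area of $K_n$ is at most $Ce^{-\delta n}$.
\end{lemma}

\begin{proof}
By \eqref{eq.expanding}, there is $m_0$ such that $\min\psi'>1$ on $K_{m_0}$. Fix $\ell<1/2$ such that every $x$-segment $J$ of radius $\ell$ centered in $K_{m_0+1}$ is contained in $K_{m_0}$. No such segment is contained in $\Lambda$. Otherwise, its iterates would be arbitrarily long, and $\Lambda$ would contain a complete, hence dense, $x$-line. By compactness, there is $m_1>m_0$ such that a definite fraction of every such $J$ lies outside $K_{m_1}$.

Given $b\in K_{n+m_0+1}$, take $J$ centered at $\psi^n(b)$ and let $J_b=\psi^{-n}(J)$. The first $n$ iterates of $J_b$ lie in $K_{m_0}$, so they are uniformly expanded and $\psi^n\mid J_b$ has bounded distortion. Hence a fraction at least $c>0$ of $J_b$ lies in $K_{n+m_0}\setminus K_{n+m_1}$, with $c$ independent of $b$ and $n$.

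Let $\sigma_R(z)$ be the $x$-segment of radius $R$ around $z$, which is defined for almost every $z$. We may cover $\sigma_1(z)\cap K_{n+m_0+1}$ by finitely many segments $J_b\subset\sigma_2(z)$, with no point in more than two of them. So
$$
\big|\sigma_2(z)\cap(K_{n+m_0}\setminus K_{n+m_1})\big|\ge\frac c2\,\big|\sigma_1(z)\cap K_{n+m_0+1}\big|\ge\frac c2\,\big|\sigma_1(z)\cap K_{n+m_1}\big|.
$$
The flow of $\partial_x$ preserves area. Integrating over $z$, we get
$$
\area(K_{n+m_1})\le(1+c/4)^{-1}\area(K_{n+m_0})
$$
for every $n\ge0$, and the claim follows.
\end{proof}

Let $\tilde\psi$ be the lift of $\psi$ that coincides with $\tilde\varphi$ outside the lifts of $\{r<r_2\}$. It commutes with $T$ and maps each lift of $U$ into itself. Choose a continuous function $H:\tilde\Sigma\to\RR$ with $H\circ T=H+1$ that is constant on each lift of $U$. Then
$$
\Delta=H\circ\tilde\psi-H
$$
descends to a continuous function on $\Sigma$. It vanishes on $U$, and $\Delta(b_0)\ge1$ by Lemma~\ref{l.winding}. Let $\beta\ge1$ be the maximum of $\int\Delta\,d\nu$ over all $\psi$-invariant probability measures $\nu$. Then
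\begin{equation}\label{eq.beta}
\sup_b\limsup_n\frac1nS_n\Delta(b)=\lim_n\frac1n\max_bS_n\Delta(b)=\beta .
\end{equation}

\subsection{The diffeomorphism}

Let $m=d-2\ge2$. Take $A\in SL(m,\ZZ)$ with a simple eigenvalue $\sigma\in(0,1)$ and all other eigenvalues outside the unit circle. For instance, take the inverse square of the companion matrix of the Pisot polynomial $z^m-z^{m-1}-\dots-1$. Let $e$ be an eigenvector for $\sigma$, let $W$ be the expanding subspace, and let $\lambda_A>1$ be the least modulus of an eigenvalue on $W$. Put $\kappa=-\log\sigma=\log|\det (A\mid W)|$. Fix an integer $N\ge1$ such that
\begin{equation}\label{eq.N}
(N+\min\Delta)\log\lambda_A>\max_\Lambda\log\psi' ,
\end{equation}
and define $t>0$ by $\lambda^{-t}=\sigma^N$.

We make $\Sigma$ a smooth surface by using the chart
$$
\zeta=r^{t+1}e^{i\theta/3}
$$
near $p$. In this chart $\psi\mid U$ is a conformal linear contraction of ratio $\lambda^{-(t+1)}$. So $\psi$ is now a $C^\infty$ diffeomorphism. Let $M$ be the quotient of $\tilde\Sigma\times\TT^m$ by the map $\gamma(b,w)=(Tb,A^{-1}w)$.

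Let $\xi(r)$ be a smooth function that equals $1$ near $0$ and is supported in $[0,r_0)$. On one lift of $U$ define
$$
g=\xi(r)\,x\,r^{t-1}.
$$
Extend $g$ to the other lifts by the rule $g\circ T=\sigma^{-1}g$, and by zero to the rest of $\tilde\Sigma$. Then $g$ is smooth away from the lifts of $p$. Near these points $g\circ\tilde\psi=\lambda^{-t}g=\sigma^Ng$. Hence
$$
v=g\circ\tilde\psi-\sigma^Ng
$$
vanishes near them, and so it is smooth on the whole of $\tilde\Sigma$. Moreover, $v\circ T=\sigma^{-1}v$. It follows that
$$
F(b,w)=\big(\tilde\psi(b),\;A^Nw+v(b)\,e\big)
$$
commutes with $\gamma$. We let $f:M\to M$ be the $C^\infty$ diffeomorphism induced by $F$.

Fix any Riemannian metric on $M$. Its lift is $\gamma$-invariant, so a vector $w$ tangent to the fiber over $b\in\tilde\Sigma$ has norm $\asymp|A^{\lfloor H(b)\rfloor}w|$. Therefore,
\begin{equation}\label{eq.fiber}
\text{along the fiber over $b$, the derivative $Df^n$ is $A^{Nn+\lfloor S_n\Delta(b)\rfloor}$,}
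\end{equation}
up to composition on both sides with linear maps of bounded norm and conorm.

\begin{lemma}\label{l.PH}
The map $f$ is partially hyperbolic with one-dimensional center, and $E^u$ is the bundle tangent to the fibers in the direction of $W$.
\end{lemma}

\begin{proof}
The bundles $E^u=0\oplus W$ and $E^{cs}=T\tilde\Sigma\oplus\RR e$ are invariant under $F$ and $\gamma$. Define
$$
E^c=\RR\,\big(\partial_x,\;(\partial_xg)\,e\big)\ \text{ away from the lifts of $p$},\qquad E^c=\RR\,(0,e)\ \text{ over them}.
$$
This line field is $\gamma$-invariant. It is also $F$-invariant, because
$$
DF\big(\partial_x,(\partial_xg)e\big)=\big(\psi'\partial_x,\;\partial_x(\sigma^Ng+v)\,e\big)=\psi'\cdot\big(\partial_x,\;((\partial_xg)\circ\tilde\psi)\,e\big).
$$
Let us check continuity over $p$. Near the chosen lift of $p$,
$$
\partial_xg=r^{t-1}\Big(1+(t-1)\frac{x^2}{r^2}\Big)\ge\min\{1,t\}\,r^{t-1},
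$$
whereas $\partial_x$ has norm at most $Cr^t$ in the chart $\zeta$. So $E^c$ converges to $\RR(0,e)$ as $r\to0$.

It remains to verify the hypothesis of Lemma~\ref{l.criterion}. An ergodic measure of $f$ projects to an ergodic measure $\nu$ of $\psi$. Put $L=N+\int\Delta\,d\nu$, which is positive by \eqref{eq.expanding} and \eqref{eq.N}. By \eqref{eq.fiber}, the exponents on $E^u$ are at least $L\log\lambda_A>0$. There are two cases.

If $\nu$ is the Dirac mass at $p$, then the center exponent is $N\log\sigma=-t\log\lambda$, and both exponents on $E^{cs}/E^c$ are equal to $-(t+1)\log\lambda$.

Otherwise $\nu$ is supported in $\Lambda$. The functions $g$ and $v$ vanish near the lift of $\Lambda$, so there $E^c=\RR(\partial_x,0)$. The center exponent is $\int\log\psi'\,d\nu$, which lies in $(0,L\log\lambda_A)$ by \eqref{eq.expanding} and \eqref{eq.N}. The exponents on $E^{cs}/E^c$ are $-\log\lambda$ and $-\kappa L$.

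In both cases the required inequalities hold.
\end{proof}

\subsection{The two growth rates}

By \eqref{eq.fiber}, at every point of the fiber over $b$,
$$
J^u_n\asymp\exp\big(\kappa Nn+\kappa S_n\Delta(b)\big).
$$
Strong-unstable leaves are contained in fibers. So \eqref{eq.hu} and \eqref{eq.beta} give
$$
h^u(f)=\kappa N+\kappa\beta .
$$

Now fix $\eps>0$ and $n\ge1$. Given $b\in\Sigma$, let $j$ be the first time its orbit is in $U$, or $j=n$ if that does not happen before time $n$. Since $\psi(U)\subset U$ and $\Delta=0$ on $U$,
$$
S_n\Delta(b)=S_j\Delta(b)\le j(\beta+\eps)+C_\eps .
$$
The points with a given value $j\ge1$ lie in $K_{j-1}$. The volume of $M$ projects to a measure comparable to flat area on $K_0$. Thus, by Lemma~\ref{l.escape},
$$
\int_MJ^u_n\,dx\le C'_\eps\,e^{\kappa Nn}\sum_{j=0}^ne^{(\kappa(\beta+\eps)-\delta)j}.
$$
Letting $\eps\to0$, we conclude that
$$
I^+(f)\le\kappa N+\max\{0,\kappa\beta-\delta\}<h^u(f).
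$$
Theorem~\ref{main.A} is proved.

\begin{remark}
The strong-unstable disks over the basin of $p$ fill an open set of full volume, and they all grow at the rate $\kappa N$. The fiber over $p$ is an attracting torus tangent to $E^{cu}$.
\end{remark}

\section{Proof of Theorem~\ref{main.B}}\label{s.proofB}

The idea is that of the Lefschetz formula. Orbits that almost close up while expanding the center all contribute to it with the same sign. Their total must either show up in homology or be cancelled by other orbits, and we will see that the cancellation is bounded by $\int J^u_n\,dx$. We work with integrals instead of periodic points, which avoids any use of center curves.

The first ingredient, proved in Section~\ref{s.volume}, is a lower bound for the contribution of returning orbits.

\begin{lemma}[Volume Lemma]\label{l.volume}
Let $\mu$ be an ergodic measure. Put $J_n=J^u_n$ if $\lambda^c(\mu)\le0$, and $J_n=J^{cu}_n$ if $\lambda^c(\mu)>0$. Given $\delta_0>0$ and $\eps>0$, there is an infinite set of times $n$, with bounded gaps, such that
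$$
\int_{\{x:\,d(x,f^n(x))<\delta_0\}}J_n\,dx\ge e^{n(h_\mu(f)-\eps)}.
$$
\end{lemma}

The second ingredient is a smoothed version of the diagonal of $M\times M$. Let $e^s(x)$ and $e^{cu}(x)$ be the positive unit multivectors of $E^s_x$ and $E^{cu}_x$.

\begin{lemma}\label{l.form}
There is a smooth closed $d$-form $\Phi$ on $M\times M$ such that the continuous function
$$
\Theta(x,y)=\Phi_{(x,y)}\big((e^s(x),0)\wedge(0,e^{cu}(y))\big)
$$
is non-negative everywhere and positive on the diagonal.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be vector fields that span every tangent space, and let $\theta_a$ be the time-one map of $\sum a_iX_i$. If $B\subset\RR^m$ is a small ball around $0$, then $P(x,a)=(x,\theta_a(x))$ is a submersion from $M\times B$ to $M\times M$, with fibers of dimension $m-d$. Take a smooth $\xi\ge0$ with compact support in $B$ and $\xi(0)>0$. Integrating the closed $m$-form $\xi(a)\,da$ along the fibers of $P$, we get a closed $d$-form $\Phi$.

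A vector $(v,\dot a)$ at $(x,a)$ is mapped by $DP$ to $(v,w)$ if and only if
$$
\partial_a\theta_a(x)\,\dot a=\pi_a(v,w),\quad\text{where }\pi_a(v,w)=w-D\theta_a(x)v .
$$
So, with a suitable orientation of the fibers,
$$
\Phi_{(x,y)}=\int\pi_a^*(\vol_y)\,d\nu_{x,y}(a).
$$
Here $\vol_y$ is the volume form of $M$ at $y$. The measure $\nu_{x,y}$ is the volume on $\{a:\theta_a(x)=y\}$, multiplied by $\xi$ and divided by the normal Jacobian of $a\mapsto\theta_a(x)$. It is non-negative, and it is non-zero when $y=x$. Thus
$$
\Theta(x,y)=(-1)^{\dim E^s}\int\vol_y\big(D\theta_a(x)\,e^s(x)\wedge e^{cu}(y)\big)\,d\nu_{x,y}(a).
$$
If $B$ is small, $D\theta_a(x)e^s(x)$ is close to $e^s(y)$ whenever $y=\theta_a(x)$. Then the integrand is non-zero and has constant sign. Replace $\Phi$ with $-\Phi$ if necessary.
\end{proof}

Fix $\delta_0>0$ such that $\Theta$ is bounded away from zero on $\{d(x,y)<\delta_0\}$. Let $\|f^n_*\|$ be the norm of $f^n_*$ on the total homology $H_*(M;\RR)$.

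\begin{corollary}\label{c.lefschetz}
For every $n\ge1$,
$$
\int_{\{d(x,f^n(x))<\delta_0\}}J^{cu}_n\,dx\le C\Big(\|f^n_*\|+\int_MJ^u_n\,dx+\omega^n\int_MJ^{cu}_n\,dx\Big).
$$
\end{corollary}

\begin{proof}
Let $G_n(x)=(x,f^n(x))$. By the K\"unneth formula, $\Phi$ is cohomologous to a finite sum of products of closed forms on the two factors. Hence $|\int_MG_n^*\Phi|\le C\|f^n_*\|$.

Evaluate $G_n^*\Phi$ on a frame $v_1,\dots,v_d$ consisting of a positive orthonormal basis of $E^s_x$ followed by one of $E^{cu}_x$. These frames have the same orientation at all points, and their volumes are bounded away from zero. Write $DG_nv_i=(v_i,0)+(0,Df^nv_i)$ and expand. There is one term for each set $S\subset\{1,\dots,d\}$ of indices at which the second summand is chosen.

When $S$ is the set of indices of $E^{cu}$, the term is $\Theta(x,f^n(x))J^{cu}_n(x)$, because $f$ is oriented. Any other $S$ either has at most $u$ elements, or has at least $u+1$ elements and contains an index of $E^s$. By Lemma~\ref{l.exterior}, the corresponding term is bounded by $CJ^u_n(x)$ or by $C\omega^nJ^{cu}_n(x)$. Integrating over $M$, and using that $\Theta\ge0$ everywhere, we get the claim.
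\end{proof}

We can now finish the proof of Theorem~\ref{main.B}. Let
$$
R=\max\{I^-(f),\ \rho_{u+1}(f),\ h(f)+\log\omega\}.
$$
By Lemma~\ref{l.exterior}(3), $\rho_k(f)\le R$ for every $k$. We claim that $h_\mu(f)\le R$ for every ergodic measure $\mu$.

If $\lambda^c(\mu)\le0$, Lemma~\ref{l.volume} gives $h_\mu(f)\le I^-(f)$ directly. (This case is also contained in \cite[Theorem~1.1]{Sag14}, as noted in \cite{Zan}.) Suppose that $\lambda^c(\mu)>0$ and $h_\mu(f)-\eps>R$ for some $\eps>0$. The first and third terms on the right in Corollary~\ref{c.lefschetz} grow at rate at most $R$, by \eqref{eq.YZ}. So Lemma~\ref{l.volume} yields
$$
\int_MJ^u_n\,dx\ge C^{-1}e^{n(h_\mu(f)-\eps)}
$$
along a set of times with bounded gaps. Then $I^-(f)>R$, a contradiction. This proves the claim.

By the variational principle, $h(f)\le R$. As $\log\omega<0$, this means that $h(f)\le\max\{I^-(f),\rho_{u+1}(f)\}$. The opposite inequality is in \eqref{eq.chain} and Lemma~\ref{l.exterior}(3). Finally, either of the additional hypotheses forces $h(f)=I^-(f)$, the second one by Lemma~\ref{l.exterior}(3). Then \eqref{eq.all_equal} follows from \eqref{eq.chain}.

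Only Lemma~\ref{l.volume} remains to be proved.

\section{Proof of the volume lemma}\label{s.volume}

We count returning orbits as in Katok~\cite{Kat80}, and we bound the integral of $J_n$ over a Bowen ball by solving a boundary value problem. Write
$$
B_n(x,\delta)=\{y:d(f^k(y),f^k(x))<\delta\text{ for }0\le k\le n\}.
$$
Put $(F,E)=(E^{cs},E^u)$ if $\lambda^c(\mu)\le0$, and $(F,E)=(E^s,E^{cu})$ if $\lambda^c(\mu)>0$. In both cases $J_n$ is the Jacobian along $E$. Let $\phi=\log\|Df\mid E^c\|$.

\subsection{Choice of orbits}

For $z\in M$, let $P_z$ and $Q_z$ be the compositions of $\exp_z^{-1}$ with the projections of $T_zM=F_z\oplus E_z$ onto $F_z$ and $E_z$, respectively. Take $\delta<\delta_0/3$ so small that, whenever $d(y,z)<\delta$, we have $|\phi(y)-\phi(z)|\le\eps$ and
\begin{equation}\label{eq.projections}
\begin{aligned}
\|DP_z\,v\|\ge\|v\|/2\quad\text{and}\quad\|DQ_z\,v\|\le\|v\|/4&\qquad\text{for }v\in F_y,\\
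\|DQ_z\,v\|\ge\|v\|/2\quad\text{and}\quad\|DP_z\,v\|\le\|v\|/4&\qquad\text{for }v\in E_y .
\end{aligned}
\end{equation}
Reduce $\delta$ if necessary. By the theorems of Birkhoff and Brin, Katok~\cite{BK83}, there are $n_0$ and a set $X$ with $\mu(X)>0$ and diameter less than $\delta$ such that, for $x\in X$ and $n\ge n_0$,
\begin{equation}\label{eq.typical}
\mu(B_n(x,2\delta))\le e^{-n(h_\mu(f)-\eps)}
\quad\text{and}\quad
\max_{0\le k\le n}|S_k\phi(x)-k\lambda^c(\mu)|\le\eps n .
\end{equation}

\subsection{One Bowen ball}

Fix $x\in X$ and a large $n$, and let $L=Ce^{4\eps n}\ge1$. For $y\in B_n(x,\delta)$, the sums $S_k\phi(y)$ differ from $k\lambda^c(\mu)$ by at most $2\eps n$. Given the choice of $F$ and $E$, this implies that
$$
\|Df^k\mid F_y\|\le L\quad\text{and}\quad\|Df^{k-n}\mid E_{f^n(y)}\|\le L\qquad\text{for }0\le k\le n .
$$
Put $\alpha=\|Df^{-n}\mid E_{f^n(y)}\|$ and $\beta=\|Df^n\mid F_y\|$. By domination, $\alpha\beta\le1$ if $n$ is large. Consider the map
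$$
\Gamma:B_n(x,\delta)\to F_x\times E_{f^n(x)},\qquad\Gamma(y)=\big(P_x(y),\,Q_{f^n(x)}(f^n(y))\big),
$$
with the maximum norm on the target. Given $v=v^F+v^E\in T_yM$, let $p=\|v^F\|$, $q=\|Df^nv^E\|$ and $w=\|D\Gamma v\|$. By \eqref{eq.projections},
$$
p\le2w+\alpha q/2\quad\text{and}\quad q\le2w+\beta p/2 .
$$
Substituting each inequality into the other, we get $p,q\le4Lw$. Therefore
\begin{equation}\label{eq.lift}
\|Df^kv\|\le L(p+q)\le8L^2\|D\Gamma v\|\qquad\text{for }0\le k\le n .
\end{equation}

In particular, $\Gamma$ is a local diffeomorphism. Take a segment of length less than $\delta/(16L^2)$ starting at $\Gamma(x)=0$, and lift it starting at $x$. By \eqref{eq.lift}, the first $n$ iterates of the lift have length less than $\delta/2$. So the lift stays in a compact subset of $B_n(x,\delta)$, and it extends over the whole segment. Hence the image of $\Gamma$ contains the ball of radius $\delta/(16L^2)$.

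On the other hand, $D\Gamma_y$ is the composition of $\operatorname{id}_{F_y}\oplus(Df^n\mid E_y)$ with a linear map of norm at most $CL$. So $|\det D\Gamma_y|\le CL^dJ_n(y)$. Combining these two facts,
\begin{equation}\label{eq.one_ball}
\int_{B_n(x,\delta)}J_n\,dy\ge C^{-1}\delta^dL^{-3d}.
\end{equation}

\subsection{Summing over returning orbits}

By Khintchine's recurrence theorem, the times $n$ for which $X_n=X\cap f^{-n}(X)$ has measure at least $\mu(X)^2/2$ form an infinite set with bounded gaps. For such a time, choose a maximal set of points $x_i\in X_n$ such that $x_j\notin B_n(x_i,2\delta)$ for $i\ne j$. The balls $B_n(x_i,2\delta)$ cover $X_n$. So, by \eqref{eq.typical}, there are at least $\frac12\mu(X)^2e^{n(h_\mu(f)-\eps)}$ of them.

The balls $B_n(x_i,\delta)$ are pairwise disjoint, and their points satisfy $d(y,f^n(y))<3\delta<\delta_0$. Adding \eqref{eq.one_ball} over these balls, we get
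$$
\int_{\{d(y,f^n(y))<\delta_0\}}J_n\,dy\ge e^{n(h_\mu(f)-(12d+2)\eps)}
$$
for all large $n$ in this set of times. Since $\eps$ is arbitrary, Lemma~\ref{l.volume} follows.

\section{Proof of Theorem~\ref{main.C}}\label{s.proofC}

Here $u=1$. We may pass to finite covers and iterates, and so we assume that $f$ is oriented. By Theorem~\ref{main.B}, the identities \eqref{eq.all_equal} hold if $\rho_2(f)\le\rho_1(f)$. By Poincar\'e duality, $\rho_2(f)=\rho_1(f^{-1})$.

\subsection{The torus}

Suppose that $M=\TT^3$. Let $A$ be the linear part of $f$, and let $a_1\ge a_2\ge a_3$ be the moduli of its eigenvalues. Then $\rho_1(f)=\log a_1$ and $\rho_2(f)=\log(a_1a_2)$. So we only need to consider the case $a_2>1$, in which $A$ is hyperbolic.

In this case the strong-unstable foliation is quasi-isometric in $\RR^3$: the length of any strong-unstable arc is at most $C$ times the distance between its endpoints, plus $C$. This is due to Potrie~\cite[Section~6.4]{Pot15}, using Burago, Ivanov~\cite{BI08}.

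A lift of $f$ is at bounded distance from $A$. Hence the distance between the $n$th iterates of two given points is at most $C\sum_{j\le n}\|A^j\|$, and so $h^u(f)\le\log a_1$. By Lemma~\ref{l.exterior}(3), $\log a_1\le I^-(f)$. In view of \eqref{eq.chain}, we get $I^-(f)=I^+(f)=h^u(f)$.

\subsection{The other manifolds}

Suppose now that $M$ is not finitely covered by $\TT^3$. It suffices to prove:

\begin{lemma}
After passing to a finite cover and an iterate, $\rho_1(f^{-1})=\rho_1(f)$.
\end{lemma}

\begin{proof}
The manifold $M$ is irreducible and aspherical, by \cite{BI08} (see also \cite{HP18}). We use the following consequence of geometrization, for which we refer to \cite{AFW15}. Up to a finite cover, either $M$ is a torus bundle with Anosov monodromy, or its JSJ tori (possibly none) cut it into pieces $X$ of two kinds:
\begin{enumerate}
\item[(a)] hyperbolic manifolds of finite volume;
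\item[(b)] orientable circle bundles over orientable surfaces $S$, where $S$ has negative Euler characteristic, or else $S=\TT^2$ and the bundle is non-trivial.
\end{enumerate}
For the torus bundles $H_1(M;\RR)$ has dimension one, and the claim is clear.

Otherwise, since the JSJ tori are unique up to isotopy, an iterate of $f$ is isotopic to a homeomorphism that preserves each torus and each piece. Call a linear automorphism \emph{balanced} if the set of moduli of its eigenvalues is invariant under $t\mapsto1/t$.

On a piece of kind (a), an iterate is homotopic to the identity, by Mostow rigidity. So all eigenvalues on $H_1(X;\RR)$, and on the homology of the boundary tori, have modulus one.

On a piece of kind (b), the fiber generates the center of $\pi_1(X)$, and so it is preserved up to sign. Hence the eigenvalues on the homology of the boundary tori are $\pm1$. The induced automorphism of $\pi_1(S)$ preserves the peripheral structure, so it is realized by a homeomorphism of $S$ (Dehn--Nielsen). That homeomorphism permutes the boundary classes up to sign. It also preserves, up to sign, the symplectic intersection form on the quotient of $H_1(S;\RR)$ by those classes. So its action on $H_1(S;\RR)$ is balanced. The map $H_1(X;\RR)\to H_1(S;\RR)$ is onto and its kernel is spanned by the fiber. Thus the action on $H_1(X;\RR)$ is balanced as well.

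Finally, consider the Mayer--Vietoris sequence
$$
\bigoplus_YH_1(Y;\RR)\to\bigoplus_XH_1(X;\RR)\to H_1(M;\RR)\to\bigoplus_YH_0(Y;\RR),
$$
where $Y$ runs over the JSJ tori. It is equivariant, and all eigenvalues on the two outer terms have modulus one. So the two middle terms have the same eigenvalues off the unit circle. Hence $f_*$ is balanced on $H_1(M;\RR)$.
\end{proof}

Thus $\rho_2(f)=\rho_1(f)$, and \eqref{eq.all_equal} holds. This concludes the proof of Theorem~\ref{main.C}.

\end{document}
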